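\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Ol{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\Spec{\operatorname{Spec}}
\def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\def\Tr{\operatorname{Tr}}
\def\Qb{\breve{\Q}_p}
\def\Eb{\breve{E}}
\def\Bp{\mathrm{B}^+_{\mathrm{dR}}}
\def\BdR{\mathrm{B}_{\mathrm{dR}}}
\def\a{\alpha}
\def\om{\tilde{\omega}}

\begin{document}

\title{Weak admissibility and admissibility for arbitrary Hodge cocharacters}
\author{Claude}
\date{Autonomous unpublished manuscript}

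\begin{abstract}
For a minuscule cocharacter, Chen, Fargues and Shen determined when every weakly admissible point of a basic $p$-adic period domain is admissible. We treat the period domains of all cocharacters: explicit inequalities decide whether every weakly admissible filtration comes from an admissible $\Bp$-lattice. More generally, we find all $m$ such that every weakly admissible lattice is congruent modulo $t^m$ to an admissible one. We also answer the question on filtrations over each given complete field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We fix a finite extension $F$ of $\Q_p$, a connected reductive group $G$ over $F$, a geometric conjugacy class of cocharacters $\{\mu\}$ with reflex field $E$, and $[b]\in B(G,\mu)$. The cocharacter is \emph{not} assumed to be minuscule. The period domain of Rapoport and Zink (\cite{RZ}, \cite{DOR}) is the open subspace
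\[\Fc^{wa}\subset \Fc=\Fc(G,\mu)\]
of the flag variety over $\Eb$ on which the filtered isocrystal is weakly admissible.

Admissibility is a property of lattices. A point $x$ of the Schubert cell $\Gr_\mu$ in the $\Bp$-Grassmannian defines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve, and $x$ lies in the admissible locus $\Gr_\mu^a$ if $\E_{b,x}$ is trivial. The lattice $x$ also defines a filtration $\bar x\in\Fc$. We put
\[\Fc^a=\{\bar x\ |\ x\in \Gr^a_\mu\}.\]
This is the image of the period map from the moduli space of local shtukas to the flag variety. For $\mu$ minuscule, $x\mapsto\bar x$ is bijective and $\Fc^a\subset \Fc^{wa}$ is the usual admissible locus. In general neither of $\Fc^a$ and $\Fc^{wa}$ need contain the other, and ``weakly admissible implies admissible'' is the inclusion $\Fc^{wa}\subset\Fc^a$.

By Colmez and Fontaine \cite{CF} this inclusion holds on classical points. Hartl \cite{Ha2} showed that it can fail on other points, and settled the minuscule case for $\GL_n$. For $\mu$ minuscule and $b$ basic, Chen, Fargues and Shen proved that it holds exactly when $B(G,\mu)$ is fully Hodge-Newton decomposable (\cite{CFS} theo. 6.1). Chen \cite{Ch2} treated non-basic $b$. For arbitrary $\mu$, later work compares $\Gr^a_\mu$ with a weakly admissible locus $\Gr_\mu^{wa}$ of lattices (\cite{Vi}, \cite{CT}), which contains the preimage of $\Fc^{wa}$. The cases where $\Gr^a_\mu=\Gr^{wa}_\mu$ were found by Shen \cite{Sh} for basic $b$ (see also \cite{NV}), and by Wu \cite{Wu} in general. These cases are rare. In all the others, those theorems do not say whether $\Fc^{wa}\subset\Fc^a$, nor how far a weakly admissible lattice can be from an admissible one.

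We answer both questions for basic $b$. For $m\geq1$ let $G^{(m)}$ be the kernel of $G(\Bp)\to G(\Bp/t^m)$. Two lattices are \emph{congruent modulo $t^m$} if they lie in the same $G^{(m)}$-orbit. For $m=1$ this means that they define the same filtration.

For a relative simple root $\a$, let $V_\a$ be the irreducible representation with highest weight $\om_\a$ (see the notations below), and $v_\a$ a highest weight vector. For a weight $\lambda$ of $V_\a$, let $d(\lambda)$ be the least number of root vectors that must be applied to $v_\a$ to reach a nonzero vector of weight $\lambda$. For a cocharacter $\eta$ set
\[e_\a(\eta,m)=\min_\lambda\big(\langle\eta,\lambda\rangle+m\,d(\lambda)\big).\]
We call $(G,\mu)$ \emph{$m$-minute} if
\begin{equation}\label{eq:minute}
e_\a(\mu,m)+\{\langle\xi^\diamond,\om_\a\rangle\}\leq 1\quad\text{for all }\a\in\Delta_0.
\end{equation}
The second term vanishes when $G$ is quasi-split.

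\begin{theorem}\label{T:main}
Let $\mu$ be arbitrary, $[b]\in B(G,\mu)$ basic and $m\geq 1$. The following are equivalent.
\begin{enumerate}
\item $(G,\mu)$ is $m$-minute.
\item Every geometric point of $\Gr_\mu^{wa}$ is congruent modulo $t^m$ to an admissible one.
\item Every geometric point $x$ of $\Gr_\mu$ with $\bar x\in\Fc^{wa}$ is congruent modulo $t^m$ to an admissible one.
\end{enumerate}
In particular, $\Fc^{wa}\subset\Fc^a$ if and only if $(G,\mu)$ is $1$-minute.
\end{theorem}

Suppose that $m\geq\langle\mu,\beta\rangle$ for all absolute roots $\beta$. Then congruence modulo $t^m$ is equality, $e_\a(\mu,m)=\langle\mu,\om_\a\rangle$, and \eqref{eq:minute} is the minute criterion of G\"ortz, He and Nie for full Hodge-Newton decomposability (\cite{GHN}, \cite{CFS} prop. 4.12). So the theorems of \cite{CFS} and \cite{Sh} are the case of large $m$. The case $m=1$ looks very different. For a given simple adjoint group, only finitely many $\mu$ are fully Hodge-Newton decomposable, whereas $\Fc^{wa}\subset\Fc^a$ \emph{fails} for only finitely many $\mu$.

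The question can also be asked over a single field. We say that a complete valued field $K$ has \emph{trivial tilt} if no $a\in K$ with $0<|a|<1$ is a $p^n$-th power for all $n$. An example is any field with finitely generated value group.

\begin{theorem}\label{T:fields}
Let $\mu$ be arbitrary and let $K$ be a complete extension of $\Eb$.
\begin{enumerate}
\item If $K$ has trivial tilt, then $\Fc^{wa}(K)\subset\Fc^a$ for every $[b]\in B(G,\mu)$.
\item Otherwise, for $b$ basic, $\Fc^{wa}(K)\subset\Fc^a$ if and only if $(G,\mu)$ is $1$-minute.
\end{enumerate}
\end{theorem}

The admissible lattice in (1) is defined over the completed algebraic closure of $K$, and we do not claim that it is Galois stable. The condition on $K$ is modelled on the one in Hartl's equal characteristic theorem (\cite{Ha1} theo. 2.5.3).

The main tool is theorem \ref{T:generic}, which holds for every $b$: if all the lattices in a congruence class are unstable, then \emph{one} parabolic reduction of $\E_b$ destabilizes all of them. This gives a description of $\Fc^a$ for all $(G,\mu,b)$ (coro. \ref{C:image}). For non-basic $b$ we do not obtain a closed numerical criterion like \eqref{eq:minute}. As in the proof of the Colmez-Fontaine theorem in \cite{FF}, we repeatedly use that a canonical reduction is Galois invariant.

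Section 1 computes how the degree of a reduction changes under modification. Section 2 constructs the generic reduction of a congruence class. Theorem \ref{T:main} is proved in section 3 and theorem \ref{T:fields} in section 4. Section 5 contains examples.

\section*{Notations}

\begin{itemize}
\item $A\subset T\subset TU$ are a maximal split torus, a maximal torus and a Borel subgroup of the quasi-split inner form $H$ of $G$. The absolute Weyl group is $W$, and $\Delta_0$ is the set of relative simple roots. We take $\mu\in X_*(T)$ dominant, with Galois average $\mu^\diamond$ and class $\mu^\sharp$ in the Galois coinvariants of $\pi_1$.
\item For $\a\in\Delta_0$, $\om_\a$ is the sum of the fundamental weights of the absolute simple roots restricting to $\a$. Thus $V_\a$ is a representation of $H_{sc}$ over $F$. The corresponding maximal standard parabolic and Levi subgroups are $P_\a$ and $M_\a$.
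\item $\xi$ is the class of the inner form $G$, as in \cite{CFS} 4.2, and $\{\cdot\}\in[0,1)$ is the fractional part.
\item Valued fields have rank one. For $K$ complete, $\Gal_K$ is its absolute Galois group and $K^\flat=\varprojlim_{a\mapsto a^p}K$. So $K$ has trivial tilt if and only if $K^\flat$ is trivially valued. We put $k=\overline{\mathbb F}_p$.
\item $C$ is a complete algebraically closed extension of $\Eb$. The ring $\Bp=\Bp(C)$ has uniformizer $t=\log[\varepsilon]$, valuation $\ord$ and residue map $\theta$. We write $t^\eta=\eta(t)$ and $\Gr_\mu(C)=G(\Bp)t^{-\mu}G(\Bp)/G(\Bp)$. The filtration of $x=ht^{-\mu}$ is $\bar x=\theta(h)P_\mu$.
\item For a perfectoid field $L\supset k$, $X_L=Y_L/\varphi^\Z$ is the Fargues-Fontaine curve and $B_L=\Ol(Y_L)$. For $L=C^\flat$ we omit the index, and $\infty$ is the point given by $C$.
\end{itemize}

\section{Reductions and modifications}

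\subsection{Simplification of the data}
The loci $\Fc^{wa}$, $\Gr_\mu^{wa}$, $\Gr^a_\mu$, the congruence relations and condition \eqref{eq:minute} are unchanged by the following standard operations: passing to $G_{ad}$; twisting to $H_{ad}$ by a basic element (\cite{CFS}, end of the proof of theo. 6.1, and \cite{Vi} 3.2); discarding the $F$-simple factors on which $\mu$ is trivial; restricting scalars to $\Q_p$, with $\mu$ placed at the given embedding of $F$.

\emph{In sections 1--4 we therefore assume that $F=\Q_p$, that $G$ is adjoint and quasi-split, and that $\mu$ is nontrivial on each $\Q_p$-simple factor.} We keep $E$ and $\xi$. Now $\kappa(b)=\mu^\sharp+\xi$, and $x$ is admissible if and only if $\E_{b,x}$ is semi-stable. Put $\g=\mathrm{Lie}\,G$.

\subsection{Parabolic reductions}
Let $s$ be a reduction of a $G$-bundle $\E$ on $X$ to a standard parabolic subgroup $P$. Let $v(s)\in X_*(A)_\Q$ be its slope vector. Whenever $P\subset P_\a$ we put $\deg_\a s=\langle v(s),\om_\a\rangle$. For two reductions to $P$, one has $v(s)\leq v(s')$ if and only if $\deg_\a s\leq\deg_\a s'$ for all such $\a$. We use the following comparison with the Harder-Narasimhan vector $\nu_\E$ (\cite{CFS} theo. 1.8, after Schieder).
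\begin{equation}\label{eq:HN}
\parbox{0.85\textwidth}{One has $v(s)\leq\nu_\E$. If equality holds and $P$ is the parabolic subgroup defined by $\nu_\E$, then $s$ is the canonical reduction of $\E$.}
\end{equation}

The bundle $\E_b$ is trivialized on $Y$, so a reduction $s$ of $\E_b$ is a Frobenius equivariant map $Y\to G/P$. Let $\hat s\in(G/P)(\Bp)$ be its germ at $\infty$. We call $s$ \emph{constant} if it is given by a point of $(G/P)(\Qb)$, that is, if it comes from a reduction of $b$. Every $s$ induces a reduction $s_x$ of $\E_{b,x}$, and $s\mapsto s_x$ is bijective (\cite{CFS} lemma 2.4). By definition, $x\in\Gr_\mu^{wa}$ if $\deg_\a s_x\leq0$ for all $\a$ and all constant reductions $s$ to $P_\a$.

\subsection{The degree of a modified reduction}
Write $\hat s=gP$ and $x=ht^{-\eta}$, with $g,h\in G_{sc}(\Bp)$ and $\eta\in X_*(T)$. Then
\begin{equation}\label{eq:gain}
\deg_\a s_x=\deg_\a s+\gamma_\a(\hat s,x),\qquad
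\gamma_\a(\hat s,x)=\min_\lambda\big(\langle\eta,\lambda\rangle+\ord\,(h^{-1}gv_\a)_\lambda\big),
\end{equation}
where the index $\lambda$ denotes a weight component. Indeed, some $V=V_\a^{\otimes n}$ is a representation of $G$, and $s$ defines a line subbundle of $\E_b(V)$ of degree $n\deg_\a s$, spanned at $\infty$ by $w=(gv_\a)^{\otimes n}$. The lattice $h\bigoplus_\lambda t^{-\langle\eta,\lambda\rangle}V_\lambda\otimes\Bp$ meets $\BdR w$ in $t^{-n\gamma_\a}\Bp w$.

Let $\gamma^0_\a\geq\gamma_\a$ be the same minimum, taken only over the components of order $0$. If $s$ is constant, $n(\deg_\a s+\gamma_\a^0)$ is $t_H-t_N$ of the rank one subisocrystal defined by $s$, filtered by $\bar x$. Hence
\begin{equation}\label{eq:wa}
\bar x\in\Fc^{wa}\ \Longrightarrow\ x\in\Gr^{wa}_\mu .
\end{equation}
The Harder-Narasimhan filtration of filtered isocrystals is compatible with tensor products (Faltings, Totaro; see \cite{To} and \cite{DOR} 9.2). If $\bar x$ is not weakly admissible, it therefore defines a canonical constant reduction to a proper parabolic subgroup, and this reduction satisfies $\deg_\a s+\gamma_\a^0>0$.

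\begin{lemma}\label{L:gain}
Let $x\in\Gr_\mu(C)$, and let $\gamma$ be the minimum of $\gamma_\a(\hat s,\cdot)$ on $G^{(m)}x$.
\begin{enumerate}
\item If $(\hat s,x)=(gP,gt^{-\eta})$ with $g\in G(\Bp)$ and $\eta\in W\mu$, then $\gamma=e_\a(\eta,m)$.
\item In all cases $\gamma\leq e_\a(\mu,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normal subgroup $G^{(m)}$ consists of the $\exp(t^mZ)$ with $Z\in\g\otimes\Bp$. Moving $x$ in its orbit thus replaces $w=h^{-1}gv_\a$ in \eqref{eq:gain} by
\[\exp(t^mZ)w=\sum_j t^{mj}Z^jw/j!.\]
Let $\mathcal U_d$ be the $d$-th step of the enveloping algebra of $\g_C$. It is spanned by the $Z^j$ with $Z\in\g$ and $j\leq d$.

(1) Here $w=v_\a$. The $\lambda$-component of the sum has order at least $m\,d(\lambda)$, with equality for a suitable $Z$.

(2) Take $\eta=\mu$. Let $\lambda$ realize $e_\a(\mu,m)$, put $d=d(\lambda)$, and let $V'\subset V_\a\otimes C$ be the sum of the weight spaces with $\langle\mu,\lambda'\rangle>\langle\mu,\lambda\rangle$. The set of $g'P_\a$ with $\mathcal U_d\,g'v_\a\subset V'$ is closed in $G/P_\a$ and stable under the Borel subgroup. It misses the unique Borel fixed point, so it is empty. Hence $Z^j\theta(w)\notin V'$ for some $Z\in\g$ and $j\leq d$.

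So for some $\lambda'$ with $\langle\mu,\lambda'\rangle\leq\langle\mu,\lambda\rangle$, the $\lambda'$-component of $\exp(ct^mZ)w$ is a nonzero polynomial in $c$ modulo $t^{md+1}$. It does not vanish at every $c\in\Z$. Thus $\gamma\leq\langle\mu,\lambda\rangle+md$.
\end{proof}

\section{The generic Harder-Narasimhan reduction}

In this section $b$ is arbitrary.

\subsection{Invariants at a Gauss point}
The next lemma is a pointwise form of a familiar consequence of the Poincar\'e lemma in relative $p$-adic Hodge theory (compare \cite{Sch} sec. 6).

\begin{lemma}\label{L:gauss}
Let $K$ be the completion of $C(z)$ for the Gauss norm, and $C'$ its completed algebraic closure. Then $\Bp(C')^{\Gal_K}=\Bp(C)$.
\end{lemma}
\begin{proof}
Let $f$ be invariant. By the Ax-Sen-Tate theorem, $a=\theta(f)\in K$. It suffices to prove $a\in C$, since we can then subtract a lift of $a$, divide by $t$ and repeat. We may assume $|a|\leq1$.

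Choose $z^\flat=(z^{1/p^n})_n$, with Kummer character $c:\Gal_K\to\Z_p$. Let $R$ be the $p$-adic completion of the localization of $(W(\Ol_{C^\flat})/(\ker\theta)^2)[Z]$ at the polynomials with nonzero reduction over the residue field of $C$. Then $R$ surjects onto $\Ol_K$, and $Z\mapsto[z^\flat]$ extends to $\iota:R\to\Bp(C')/t^2$. Let $\tilde a\in R$ lift $a$, and put $a'=da/dz$. Taylor's formula gives
\[g\iota(\tilde a)-\iota(\tilde a)=c(g)\,t\,za'\qquad(g\in\Gal_K).\]
Writing $f\equiv\iota(\tilde a)+tw$ with $w\in C'$, we get $c(g)za'=w-gw$.

Suppose $a'\neq0$. Then $w_1=-w/(za')$ satisfies $gw_1-w_1=c(g)$. So $w_1$ lies in the completion of $K(z^{1/p^\infty})$, which has the orthonormal $K$-basis $z^i$, $i\in\Z[1/p]\cap[0,1)$. These are Galois eigenvectors, so the coefficient of $z^0$ in $gw_1-w_1$ is zero. As $c\neq0$, this is absurd. Hence $a'=0$.

The divided derivatives $D_n$, $n\geq1$, have norm at most $1$ on $K$ and kill $a$. If $r\in C(z)$ and $|r-a|\leq\epsilon$, then $|D_nr|\leq\epsilon$ for all $n\geq 1$. Expanding $r$ on a residue disc without poles shows that $r$ is within $\epsilon$ of a constant. So $a\in C$.
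\end{proof}

\subsection{Existence of the generic reduction}

\begin{definition}
Let $\Phi\subset\Gr_\mu(C)$. A reduction $s$ of $\E_b$ is \emph{generic on $\Phi$} if there is $x_0\in\Phi$ such that $s_{x_0}$ is the canonical reduction of $\E_{b,x_0}$ and $v(s_x)\geq v(s_{x_0})$ for all $x\in\Phi$.
\end{definition}

The parabolic subgroup may be $G$, in which case $x_0$ is admissible. There is at most one generic reduction. Indeed, if $(s',x_0')$ is a second pair, then
\[\nu_{\E_{b,x_0}}=v(s_{x_0})\leq v(s_{x_0'})\leq\nu_{\E_{b,x'_0}}.\]
By symmetry these are equalities, and \eqref{eq:HN} gives $s=s'$.

\begin{theorem}\label{T:generic}
Every orbit $G^{(m)}x\subset\Gr_\mu(C)$ has a generic reduction. It stays generic after any extension of $C$.
\end{theorem}
\begin{proof}
Choose $N\geq m$ such that $G^{(N)}$ acts trivially on $\Gr_\mu$. Fix a basis $(Z_a)$ of $\g$, and list the elements $t^jZ_a$, $m\leq j<N$, as $Y_1,\dots,Y_l$ with $j$ non-increasing. Put
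\[h(u_1,\dots,u_i)=\exp(u_1Y_1)\cdots\exp(u_iY_i),\qquad H_i=\{h(u)\ |\ u\in(\Bp)^i\}\,G^{(N)}.\]
These are groups, and $H_l=G^{(m)}$. If $Y_i=t^jZ_a$, then $G^{(j+1)}\subset H_{i-1}\subset H_i\subset G^{(j)}$, and $\theta(u_i)$ identifies $H_i/H_{i-1}$ with $C$. In particular every point of $H_ix$ is $h(u)x$ for some Teichm\"uller elements $u_1,\dots,u_i$.

By \eqref{eq:gain}, for fixed $\hat s$ and $x$ over $C$ and fixed $n\in\Q$:
\begin{itemize}
\item[($*$)] the condition $\gamma_\a(\hat s,h(u)x)\geq n$ is the vanishing of finitely many polynomials in $u$ with coefficients in some $\Bp(C)/t^{N'}$.
\end{itemize}
The same polynomials work over every extension of $C$. A polynomial over a $\Q$-algebra that vanishes at all integer points is zero. So the minimum of $\gamma_\a(\hat s,\cdot)$ on $H_ix$ does not change when $C$ is extended. This proves the second assertion.

We now show by induction on $i$, for all $C$ and $x$, that $H_ix$ has a generic reduction. For $i=0$ the orbit is a point and the claim is clear. Let $i\geq1$, and take $K$, $C'$ and $z$ as in lemma \ref{L:gauss}. Choose a lift $\tilde z\in\Bp(C')$ of $z$, and put
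\[\Phi'=H_{i-1}(C')\exp(\tilde zY_i)\,x.\]
This set does not depend on the lift, so it is stable under $\Gal_K$. By induction it has a generic reduction $s$, with associated point $x_0'\in\Phi'$. Put $\nu=v(s_{x_0'})$. By uniqueness $s$ is $\Gal_K$-invariant. Lemma \ref{L:gauss} then shows that
\[\hat s\in(G/P)(\Bp(C)).\]

So ($*$) applies, with $n=\gamma_\a(\hat s,x_0')$. Its polynomials vanish for $u_i=\tilde z$ and all $u_1,\dots,u_{i-1}$. Since $z$ is transcendental over $C$, no nonzero polynomial over $\Bp(C)/t^{N'}$ vanishes at $\tilde z$. The polynomials are therefore zero, and
\begin{equation}\label{eq:all}
v(s_{x'})\geq\nu\quad\text{for all }x'\in H_i(C')x .
\end{equation}

It remains to come back to $C$. The formula $(z_1,\dots,z_i)\mapsto h([z_1],\dots,[z_i])x$ defines a map from the perfected affine $i$-space over $C^\flat$ to $\Gr_\mu$, and $x_0'$ is in its image. The locus where the Harder-Narasimhan vector of the modification is at most $\nu$ is open (\cite{KL} theo. 7.4.5, \cite{SW} coro. 22.5.1). It is not empty, so it has a $C^\flat$-point. We get $x_0\in H_i(C)x$ with
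\[\nu_{\E_{b,x_0}}\leq\nu\leq v(s_{x_0}).\]
By \eqref{eq:HN} these are equalities and $s_{x_0}$ is the canonical reduction of $\E_{b,x_0}$. Hence $s$ is defined over $C^\flat$, and by \eqref{eq:all} it is generic on $H_ix$.
\end{proof}

\subsection{The admissible locus in the flag variety}
The fibers of $x\mapsto\bar x$ are the $G^{(1)}$-orbits. By theorem \ref{T:generic}, a point of $\Fc(C)$ that lies in $\Fc^a$ already has an admissible lift over $C$.

\begin{corollary}\label{C:image}
A point $y\in\Fc(C)$ lies in $\Fc^a$ if and only if, for every $\a\in\Delta_0$ and every reduction $s$ of $\E_b$ to $P_\a$,
\[\deg_\a s+e_\a(\eta,1)\leq0 .\]
Here $\eta\in W\mu$ is such that $(s(\infty),y)$ is $G(C)$-conjugate to the pair formed by $P_\a$ and the filtration of $\eta$.
\end{corollary}
\begin{proof}
By lemma \ref{L:gain}(1), the left side is the minimum of $\deg_\a s_x$ over the lifts $x$ of $y$. If one lift is admissible, this minimum is at most $0$. If none is, the generic reduction of the fiber is a reduction to some $P\neq G$, and it violates the inequality for each $P_\a\supset P$.
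\end{proof}

\section{Proof of the main theorem}

In this section $b$ is basic. Let $\delta_\a\in(0,1]$ be congruent to $\langle\kappa(b),\om_\a\rangle$ modulo $\Z$. Since $c_1^G(\E_b)=-\kappa(b)$, every reduction $s$ of $\E_b$ to $P_\a$ has $\deg_\a s\in-\delta_\a+\Z$. The vector bundles $\E_b(V)$ are trivial. So $\deg_\a s\leq0$, with equality exactly when $s$ is constant. Thus
\begin{equation}\label{eq:gap}
s\text{ not constant}\ \Longrightarrow\ \deg_\a s\leq-\delta_\a .
\end{equation}
We have $e_\a(\mu,m)\equiv\langle\mu,\om_\a\rangle$ modulo $\Z$. The left side of \eqref{eq:minute} is therefore the least element of $\delta_\a+\Z$ that is at least $e_\a(\mu,m)$. Hence \emph{$(G,\mu)$ is $m$-minute if and only if $e_\a(\mu,m)\leq\delta_\a$ for all $\a$.}

We need a reduction that attains the bound \eqref{eq:gap} and is in the most special position with respect to a weakly admissible filtration. This filtration will be the Hodge-Tate filtration of an irreducible crystalline representation. The choice of a filtration in general position follows \cite{FR}, and generic crystalline representations were used for another purpose in \cite{Ch1}.

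\begin{proposition}\label{P:construction}
Suppose $\langle\mu,\om_\a\rangle>\delta_\a$, and let $C=\C_p$. There are a reduction $s$ of $\E_b$ to $P_\a$ and a point $x\in\Gr_\mu(C)$ such that:
\begin{enumerate}
\item $\deg_\a s=-\delta_\a$;
\item $(\hat s,x)=(gP_\a,gt^{-\mu})$ for some $g\in G(\Bp)$;
\item $\bar x\in\Fc^{wa}$;
\item $s$ descends to $X_L$ for a closed subfield $L\simeq k((T^{1/p^\infty}))$ of $C^\flat$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{An unstable bundle.} Lift $c_1^G(\E_b)$ to a class $c$ in the coinvariants of $\pi_1(M_\a)$ with $\langle c,\om_\a\rangle=-\delta_\a$. Let $b'\in M_\a(\Qb)$ be basic in $M_\a$ with $\kappa_{M_\a}(b')=-c-\mu^\sharp$. Let $s'$ be the constant reduction of $\E_{b'}$ given by the base point of $G/P_\a$, and put $\nu=v(s')$. Then $\langle\nu,\om_\a\rangle=\langle\mu,\om_\a\rangle-\delta_\a>0$. So $s'$ is the canonical reduction and $\nu=\nu_{\E_{b'}}$. We claim that
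\begin{equation}\label{eq:strict}
n_\beta:=\langle\mu-\nu,\om_\beta\rangle>0\quad\text{for all }\beta\in\Delta_0 .
\end{equation}
We have $n_\a=\delta_\a$ and $\mu^\diamond-\nu=\sum n_\beta\check\beta$, where $\check\beta$ is the Galois average of an absolute simple coroot above $\beta$. Put $\eta=\sum_{\beta\neq\a}n_\beta\check\beta$. For $\beta\neq\a$,
\[\langle\eta,\beta\rangle=\langle\mu^\diamond,\beta\rangle-\delta_\a\langle\check\a,\beta\rangle\geq0.\]
Each connected component of $\Delta_0\setminus\{\a\}$ contains a root for which this is strict, since it either contains a neighbour of $\a$ or is the diagram of a simple factor. The inverse of an irreducible Cartan matrix has positive entries, and \eqref{eq:strict} follows.

\emph{A filtration in general position.} The rank one subobjects of an isocrystal form a finite union of projective spaces over $\Q_p$. So the constant reductions $q'$ of $\E_{b'}$ to $P_\beta$ form a compact set. If $w$ spans the line of $q'$ in $V_\beta\otimes\Qb$, the highest weight component of $u^{-1}w$ is a nonzero polynomial in $u\in U\simeq\mathbb A^{\dim U}$. Scale these polynomials to norm one. By compactness they have finitely many reductions modulo $p$, up to scalars. As $k$ is infinite, there is $u\in U(\Qb)$ at which none of them vanishes, for any $\beta$.

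Put $z=ut^{\mu}\in\Gr_{\mu^{-1}}(C)$. This is the Galois stable lattice attached to the filtration $\bar z$, which is defined over $\Eb$. For every constant $q'$ we have $\gamma_\beta=\gamma_\beta^0=-\langle\mu,\om_\beta\rangle$ at $(\hat q',z)$. By \eqref{eq:HN} and \eqref{eq:strict},
\begin{equation}\label{eq:stable}
\deg_\beta q'_z=\deg_\beta q'+\gamma^0_\beta\leq-n_\beta<0 .
\end{equation}
So $(b',\bar z)$ is weakly admissible, and $\E_{b',z}$ is semi-stable by the Colmez-Fontaine theorem (\cite{CF}, \cite{FF} chap. 10). Its first Chern class is that of $\E_b$. Choose an isomorphism $\E_{b',z}\simeq\E_b$. It carries the action of $\Gal_{\Eb}$ to the standard action on $\E_b$, twisted by a crystalline representation $\rho:\Gal_{\Eb}\to J_b(\Q_p)$.

\emph{The pair $(s,x)$.} Let $s$ be the reduction $s'_z$ of $\E_b$, and let $x$ be the inverse modification, so that $\E_{b,x}=\E_{b'}$. Then $\deg_\a s=\langle\nu-\mu,\om_\a\rangle=-\delta_\a$. Changing the frame at $\infty$ by $ut^\mu\in P_\a(\BdR)$ gives (2).

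Suppose $\bar x$ is not weakly admissible. Let $q$ be the canonical constant reduction of $\E_b$ that it defines, extended to some $P_\beta$. The twisted Galois action fixes $\bar x$, so it fixes $q$. Hence $q=q'_z$ for a Galois invariant reduction $q'$ of $\E_{b'}$. Over the discretely valued field $\Eb$, a Galois stable subbundle of the bundle of an isocrystal comes from a subisocrystal (\cite{FF} 10.2). So $q'$ is constant, and $\deg_\beta q<0$ by \eqref{eq:stable}. But $q$ is constant and $b$ is basic, so $\deg_\beta q=0$. This proves (3).

Finally, the extension of $\Eb$ cut out by $\rho$ and the cyclotomic character is an infinite totally ramified $p$-adic Lie extension. By \cite{Sen} it is strictly arithmetically profinite. Its completion is then perfectoid, and its tilt $L$ is the completed perfection of the field of norms $k((T))$ (\cite{Wi} theo. 2.1.3 and coro. 4.3.4). The reduction $s$ is invariant under $\Gal_L$, so it descends to $X_L$.
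\end{proof}

\begin{proof}[Proof of theorem \ref{T:main}]
(1)$\Rightarrow$(2). Let $x\in\Gr^{wa}_\mu(C)$. Let $s$ be the generic reduction on $G^{(m)}x$, with associated point $x_0$. Suppose $x_0$ is not admissible. Then the parabolic subgroup of $s$ lies in some $P_\a$, and we extend $s$ to $P_\a$. By lemma \ref{L:gain}(2),
\[0<\deg_\a s_{x_0}\leq\deg_\a s+e_\a(\mu,m)\leq\deg_\a s+\delta_\a .\]
By \eqref{eq:gap} this reduction to $P_\a$ is constant. But $\deg_\a s_x\geq\deg_\a s_{x_0}>0$, which contradicts $x\in\Gr_\mu^{wa}$.

(2)$\Rightarrow$(3) follows from \eqref{eq:wa}.

(3)$\Rightarrow$(1). Suppose $e_\a(\mu,m)>\delta_\a$. Since $\langle\mu,\om_\a\rangle\geq e_\a(\mu,m)$, proposition \ref{P:construction} gives $(s,x)$ with $\bar x\in\Fc^{wa}$. By lemma \ref{L:gain}(1), every $x'\in G^{(m)}x$ satisfies
\[\deg_\a s_{x'}\geq-\delta_\a+e_\a(\mu,m)>0.\]
So no such $x'$ is admissible.
\end{proof}

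\section{Points over a given field}

We now prove theorem \ref{T:fields}. Let $C$ be the completed algebraic closure of $K$, so that $K^\flat=(C^\flat)^{\Gal_K}$.

\subsection{Fields with nontrivial tilt}

\begin{proof}[Proof of theorem \ref{T:fields}(2)]
One direction is contained in theorem \ref{T:main}. For the other, suppose $e_\a(\mu,1)>\delta_\a$. Take $s$, $x$ and $L$ from proposition \ref{P:construction}, and $a\in K^\flat$ with $0<|a|<1$.

The space $Y_L$ is the perfected punctured open unit disc over $\Qb$, with coordinate $[T]$. Choose a closed annulus that contains the image of $\infty\in Y_{\C_p^\flat}$ and the circle of radius $|a|$. Let $R$ be the domain of series $\sum_{i\in\Z[1/p]}r_i[T]^i$, $r_i\in\Eb$, converging on this annulus. Then $s$ gives a morphism $\Spec R\to G/P_\a$.

Let $Z\subset G/P_\a\times\Fc$ be the $G$-orbit of $(P_\a,P_\mu)$, and $Z_R$ its pullback to $\Spec R$. It is a Zariski locally trivial fibration with fiber $P_\a/(P_\a\cap P_\mu)$. So $Z_R$ is integral and has an open subscheme $\Spec R[1/r][z_1,\dots,z_d]$ with $r\in R\setminus\{0\}$. Weak admissibility depends only on the underlying point of the scheme $\Fc$, and is stable under generalization. Since $\bar x$ is in the image of $Z_R\to\Fc$, the generic point of $Z_R$ has weakly admissible image.

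Let $\|\cdot\|$ be the Gauss norm on $R[z_1,\dots,z_d]$ with $\|[T]\|=|a|$ and $\|z_j\|=1$. It is a Berkovich point above the generic point. For $c\in k^\times\times k^d$ define a $K$-point by
\[[T]^i\longmapsto((c_0a)^i)^\sharp,\qquad z_j\longmapsto[c_j].\]
For $f\neq0$, the finitely many dominant terms of $f$ show that $|f(c)|=\|f\|$ for all $c$ in a nonempty Zariski open set. So $\|\cdot\|$ lies in the closure of these points. The locus $\Fc^{wa}$ is open in the Berkovich space (\cite{RZ} prop. 1.36, \cite{Ha2} sec. 2). Hence some $c$ has $r(c)\neq0$ and gives a point $y\in\Fc^{wa}(K)$.

Let $s_c$ be the pullback of $s$ along $L\to C^\flat$, $T\mapsto c_0a$. It has degree $-\delta_\a$, and $(s_c(\infty),y)\in Z$. By corollary \ref{C:image}, $y\notin\Fc^a$.
\end{proof}

\subsection{Two lemmas}
From now on $b$ is arbitrary. The first lemma says that a generic reduction is determined by its value at any one point.

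\begin{lemma}\label{L:rigid}
Let $s$ be the generic reduction of a $G^{(1)}$-orbit. Let $y$ be any classical point of $Y$, with residue field $C_y$. Let $N\subset C_y$ be a closed algebraically closed subfield containing $\Qb$, such that $s(y)\in(G/P)(N)$. Then $s$ descends to $X_{N^\flat}$.
\end{lemma}
\begin{proof}
Vector bundles on the curve satisfy $v$-descent (\cite{SW} prop. 19.5.3), and equality of subbundles can be tested at geometric points. So it suffices to consider two $N$-embeddings of $C_y$ into a complete algebraically closed field $\Omega$, and to show that the pullbacks $s_1,s_2$ of $s$ to $X_{\Omega^\flat}$ agree. They have the same slope vector, and the same value at the point given by the untilt $\Omega$. We take germs and modifications at this point. After enlarging $\Omega$, fix also a $\Qb$-embedding $j:C\to\Omega$.

Let $x_0$ be a point associated with $s$, and $M$ the Levi quotient of $P$. Identify the $M$-bundle of $s$ with some $\E_{b_M}$. Write $\hat s=gP$, with $g\in G(\Bp)$ chosen so that it induces the canonical trivialization of $\E_{b_M}$ at $\infty$. Write $x_0=g\pi$ with $\pi\in P(\BdR)$. The $M$-bundle of $s_1$ is again $\E_{b_M}$. Choose $g_1$ for $s_1$ in the same way, and put $x_1=g_1j(\pi)$.

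The $M$-bundle of $(s_1)_{x_1}$ is the base change along $j$ of that of $s_{x_0}$. So $(s_1)_{x_1}$ is the canonical reduction of $\E_{b,x_1}$. The pair $(\hat s_1,x_1)$ is $G(\Bp(\Omega))$-conjugate to $j(\hat s,x_0)$. By the last assertion of theorem \ref{T:generic}, $x_1$ minimizes each $\gamma_\a(\hat s_1,\cdot)$ on $G^{(1)}x_1$. Now $\hat s_2=h\hat s_1$ for some $h\in G^{(1)}$, and
\[\gamma_\a(\hat s_2,x_1)=\gamma_\a(\hat s_1,h^{-1}x_1)\geq\gamma_\a(\hat s_1,x_1).\]
Thus $v((s_2)_{x_1})\geq v((s_1)_{x_1})$, and $s_1=s_2$ by \eqref{eq:HN}.
\end{proof}

The second lemma is a version, for arbitrary valued fields, of Tate's theorem that a ramified $\Z_p$-character has no period \cite{Ta}.

\begin{lemma}\label{L:tate}
Let $K_0$ be a complete extension of $\Q_p$, and $\Lambda$ the completion of a Galois extension of $K_0$ with group $\Gamma\simeq\Z_p^r$. Suppose every continuous homomorphism $\Gamma\to\Q_p$ has the form $g\mapsto gw-w$ with $w\in\Lambda$. Then
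\[\dist(z,K_0)=\sup_{g\in\Gamma}|gz-z|\quad\text{for all }z\in\Lambda .\]
\end{lemma}
\begin{proof}
The hypothesis passes to the completed steps of a tower of $\Z_p$-extensions, and the conclusion is transitive. So let $r=1$. Let $\gamma$ generate $\Gamma$, let $\gamma w=w+1$, and let $K_n$ be the layer of degree $p^n$. For $n\leq n'$ put
\[\tau(n,n')=\inf\{|u|\ :\ u\in K_{n'},\ \Tr_{K_{n'}/K_n}u=1\}\geq1 .\]
This is non-decreasing in $n'$. Call its limit $\tau_n$. We have three estimates.
\begin{enumerate}
\item[(a)] If $\tau_n<\infty$, then $\dist(z,K_n)\leq\tau_n\sup_{g\in\Gamma^{p^n}}|gz-z|$. For algebraic $z$ this follows from $\Tr(uz)-z=\sum_g g(u)(gz-z)$, and in general by density.
\item[(b)] $\tau(0,n)\leq\dist(w,K_n)/|p^n|$. Indeed, for $a\in K_n$ the element $p^{-n}(\gamma-1)(w-a)$ lies in $K_n$ and has trace $1$ in $K_0$.
\item[(c)] $\tau_0\geq\tau(0,n)\tau_n$. Indeed, if $u\in K_{n'}$ has trace $1$ in $K_0$ and trace $u'$ in $K_n$, then $|u'|\geq\tau(0,n)$ and $|u/u'|\geq\tau(n,n')$.
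\end{enumerate}
By Ax's theorem \cite{Ax}, $\dist(w,K_n)\leq c|p^n|$ for a constant $c$ depending only on $p$. So $\tau_0<\infty$ by (b), and $\tau_n\to1$ by (c). By (a) and (b), $\tau(0,n)\leq\tau_n$. Hence $\tau_0=1$, and (a) gives the lemma.
\end{proof}

\subsection{Fields with trivial tilt}
We recall three facts, for $h\geq1$ and a perfectoid field $L\supset k$ (\cite{FS} II.2.2--II.2.4, \cite{FF} theo. 6.2.1).
\begin{itemize}
\item The map $\ell(u)=\sum_{n\in\Z}p^n[u^{p^{-hn}}]$ is a bijection from $\mathfrak m_L$ onto the $\Q_{p^h}$-vector space $B_L^{\varphi^h=p}$.
\item For $u\neq0$, the zeros of $\ell(u)$ form one $\varphi^h$-orbit of untilts of $L$.
\item If $L$ is algebraically closed and $d\geq1$, a nonzero element of $B_L^{\varphi^h=p^d}$ is a product of $d$ elements $\ell(u)$, uniquely up to order and $\Q_{p^h}^\times$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{T:fields}(1)]
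Suppose that some point of $\Fc^{wa}(K)$ is not in $\Fc^a$. Let $s$ be the generic reduction of its fiber. It is $\Gal_K$-invariant by uniqueness. It destabilizes every lattice in the fiber, so it is not constant, by \eqref{eq:wa}. We will construct an element of $K^\flat$ with absolute value in $(0,1)$.

\emph{Step 1: a field of definition.} Embed $G/P$ in $\mathbb P(V)$ for a representation $V$ of $G$. Then $s$ is a line subbundle of $\E_b(V)$. It is given by a nowhere vanishing Frobenius eigenvector in $V\otimes B$ whose eigenvalue is a power of $p$, and this vector is unique up to $\Q_p^\times$. In a Dieudonn\'e-Manin basis its coordinates $f_i$ lie in $B^{\varphi^h=p^{d_i}}$, for a common $h$. The group $\Gal_K$ acts on all $f_i$ by the same character. As $s$ is not constant, some nonzero coordinate $f_1$ has $d_1>0$, and so has a zero $y\in Y$. Another coordinate $f_0$ does not vanish at $y$. Thus $f=f_1/f_0$ is invariant and has order $n>0$ at $y$.

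Let $\ell(u_j)$ be the finitely many factors of the nonzero $f_i$. Let $L\subset C^\flat$ be the smallest closed perfect subfield containing $k$ and the $u_j$. An open subgroup $\Gamma_0\subset\Gal_K$ acts on each $\ell(u_j)$ by a character $\chi_j:\Gamma_0\to\Z_{p^h}^\times$. By the first fact above, $\Gamma_0$ preserves $L$, and it acts on $L$ faithfully through the image $\Gamma$ of $(\chi_j)_j$. Shrinking $\Gamma_0$, we may assume $\chi_j\equiv1$ modulo $p^2$, so that $\Gamma\simeq\Z_p^r$. The point $y$ is a zero of some $\ell(u_j)$, and it is fixed by $\Gamma_0$ because the action preserves radii. It comes from an untilt $L^\sharp\subset C_y$ of $L$. Put $K_0=(L^\sharp)^\Gamma$.

\emph{Step 2: $L^\sharp$ is the completion of a Galois extension of $K_0$ with group $\Gamma$.} The $f_i$ lie in $B_L$, so $s(y)\in(G/P)(K_0)$. Let $N$ be the closure in $C_y$ of the algebraic closure of $K_0$. By lemma \ref{L:rigid} the $f_i$ lie in $B_{N^\flat}$. By unique factorization the $u_j$ lie in $N^\flat$. So $K_0\subset L^\sharp\subset N$. By the Ax-Sen-Tate theorem, the elements algebraic over $K_0$ are dense in $L^\sharp$. The compact group $\Gamma$ acts faithfully on them with fixed field $K_0$, which proves the claim.

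From now on we may shrink $\Gamma$, replacing $K_0$ by a finite extension.

\emph{Step 3: periods.} Let $0\leq i<h$, and let $e$ be the order of $\varphi^i\ell(u_j)$ at $y$. The value at $y$ of
\[(\varphi^i\ell(u_j))^n/f^e\]
is a nonzero element of $L^\sharp$ on which $\Gamma$ acts by $(\sigma^i\circ\chi_j)^n$. Divide it by a nearby algebraic element, shrink $\Gamma$ to fix that element, and take the logarithm. We find that $\sigma^i\circ\log\chi_j$ has the form $g\mapsto gw-w$ with $w\in L^\sharp$. Every continuous homomorphism $\Gamma\to\Q_p$ is a $\Q_{p^h}$-linear combination of the $\sigma^i\circ\log\chi_j$. So lemma \ref{L:tate} applies to $L^\sharp/K_0$.

\emph{Step 4: extraction of roots.} Shrinking $\Gamma$ again, we find $a_0\in K_0$ with $|p|<|a_0|<1$. Fix $\epsilon$ with $|p|<\epsilon<|a_0|$. Let $a\in\Ol_{K_0}$. As $L^\sharp$ is perfectoid, there is $z\in L^\sharp$ with $|z^p-a|\leq|p|$. Then $|gz-z|^p\leq|p|$ for all $g\in\Gamma$. Lemma \ref{L:tate} gives $a'\in K_0$ with $|a'-z|^p\leq\epsilon$, so $|a'^p-a|\leq\epsilon$.

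Starting from $a_0$, we obtain $a_i\in K_0$ with $|a_{i+1}^p-a_i|\leq\epsilon$. The sequence $(\lim_i a_{i+j}^{p^i})_j$ is an element of $K_0^\flat\subset(C^\flat)^{\Gamma_0}$ with absolute value in $(0,1)$. The product of its finitely many $\Gal_K$-conjugates is the required element of $K^\flat$.
\end{proof}

\section{Examples}

We return to the setting of the introduction. For minuscule $\mu$, the data with $\Fc^a=\Fc$ were classified by Rapoport \cite{Ra}.

\begin{corollary}\label{C:surj}
Let $b$ be basic. Then $\Fc^a=\Fc$ if and only if all the inequalities \eqref{eq:minute} for $m=1$ hold strictly. If $G$ is adjoint and $F$-simple, this is the case for all but finitely many $\mu$.
\end{corollary}
\begin{proof}
The strict inequality at $\a$ means $e_\a(\mu,1)\leq\delta_\a$ if $\delta_\a<1$, and $e_\a(\mu,1)\leq0$ if $\delta_\a=1$. If it holds for all $\a$, then $\Fc^a=\Fc$ by lemma \ref{L:gain} and corollary \ref{C:image}.

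Suppose it fails at $\a$. If $e_\a(\mu,1)>\delta_\a$, apply theorem \ref{T:main}. Otherwise $\delta_\a=1$ and $e_\a(\mu,1)>0$. Then $c_1^G(\E_b)$ lifts to a class of degree $0$ for $M_\a$, and the semi-stable $M_\a$-bundle with this class induces $\E_b$. So $\E_b$ has a reduction to $P_\a$ of degree $0$. Corollary \ref{C:image} with $\eta=\mu$ gives a point outside $\Fc^a$.

For the last assertion, let $\lambda$ be the lowest weight of $V_\a$. Then $e_\a(\mu,1)\leq\langle\mu,\lambda\rangle+d(\lambda)$, which is negative for all but finitely many dominant $\mu$.
\end{proof}

Let $G=\GL_n$ and $\mu=(\mu_1\geq\dots\geq\mu_n)$, with $b$ basic. The $V_\a$ are the exterior powers, and the weight indexed by an $r$-element set $I$ has $d=|I\setminus\{1,\dots,r\}|$. So
\[e_r(\mu,m)=\min_{0\leq j\leq\min(r,n-r)}\Big(\sum_{i=j+1}^r\mu_i+\sum_{i=n-j+1}^n\mu_i+mj\Big)-\frac rn\sum_{i=1}^n\mu_i .\]
\begin{enumerate}
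\item Let $n=2$ and $a=\mu_1-\mu_2\geq3$. Then $e_1=\min(a/2,\,m-a/2)$. Every weakly admissible lattice is congruent to an admissible one modulo $t^{\lfloor a/2\rfloor+1}$, and this exponent is optimal.
\item If the $\mu_i$ are distinct, then $e_r(\mu,1)\leq\min(r,n-r)-r(n-r)/2<1$. So every filtration comes from an admissible lattice. For $\mu=(1,-1)$ we get $\Fc^a=\mathbb P^1$, while $\Fc^{wa}$ is Drinfeld's half plane.
\item If $\mu=(2,1,1,0,0,0,0)$, then $e_3(\mu,1)=9/7$. Over every field with nontrivial tilt, such as the completion of $\Eb(p^{1/p^\infty})$, some weakly admissible filtration of this type comes from no admissible lattice.
\end{enumerate}

\end{document}
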